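\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DF}{\mathcal{D}_{\mathcal{F}}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Be}{\mathcal{S}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Character spaces and the corona problem\\
for algebras of differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Banach algebras of differentiable functions on plane sets
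considered by Bland, Dales and Feinstein, with no regularity assumptions on
the sets. We prove the corona theorem for bounded analytic functions with
bounded derivative on every plane domain of finite area. For each $n\geq2$, we
show that the corona theorem for $n$ bounded derivatives fails on some bounded
plane domain. We also prove that the algebras of once $\F$-differentiable
functions are always natural, as are the algebras of analytic functions with
any number of derivatives continuous up to the boundary. This answers two
questions of Dales and Feinstein.
\end{abstract}

\section{Introduction}

This paper concerns the Gelfand theory of algebras of differentiable functions
on arbitrary plane sets. The algebras $D^n(X)$ and $D(X,M)$ of Dales and Davie
\cite{DD} are often incomplete. Bland and Feinstein \cite[Section 4]{BF}
described two ways to restore completeness. The first is to use analytic
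functions on an open set $U$. Requiring $n$ derivatives to be bounded gives a
Banach algebra $H^\infty_n(U)$, and requiring them to extend continuously to
$\overline U$ gives a closed subalgebra $A^n(U)$. The second way, which they
introduced, is to differentiate along a family $\F$ of rectifiable paths in a
compact set $X$. This gives the algebras $\DF^n(X)$ and $\DF(X,M)$. The
definitions are recalled in Section 2.

One of the first things to ask about such an algebra is what its characters
are. An algebra of functions on $X$ is \emph{natural} if they are just the
evaluations at points of $X$. Arens \cite{Arens} proved naturality for the
continuous functions which are analytic on a given open set, and Jarosz
\cite{Jarosz} proved it for Lipschitz functions analytic on the interior of
$X$. Dales and Feinstein \cite{DF} adapted the method of Jarosz to $D^1(X)$.
For $D(X,M)$, naturality is known under extra hypotheses on $X$ and $M$; see
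\cite{DD} and \cite{AH}. The method of Jarosz needs a H\"older estimate for
$f(z)-f(a)$, and functions in the complete algebras need not satisfy one.
Dales and Feinstein asked whether $A^1(\operatorname{int}X)$ and $\DF^1(X)$ are
always natural \cite[Section 11, Questions 4 and 5]{DF}.

Functions in $H^\infty_n(U)$ need not extend continuously to $\overline U$, and
the appropriate question is the corona problem: is $U$ dense in the character
space? For $n=0$ this is the classical problem, which we do not consider here.
It was solved for the disc by Carleson \cite{Carleson} and for Denjoy domains
by Garnett and Jones \cite{GJ}, while Cole found a Riemann surface for which
the answer is negative \cite[Chapter 4]{GamJ}. For $n\geq1$ and the disc, the
character space is the closed disc, and Sasane and Treil \cite{ST} proved the
corona theorem with bounds.

In Section 3 we prove that $\DF^1(X)$ is natural for all $X$ and $\F$. When
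$\F$ contains all the rectifiable Jordan arcs in $X$ we can also handle higher
derivatives, by an argument close to one of Frerick, Loosveldt and Wengenroth
\cite{FLW}. In particular, $D(X,M)$ is natural for every perfect $X$ and every
nonanalytic algebra sequence $M$. In Section 4 we show, by another method,
that $A^n(U)$ is natural for every bounded open set $U$ and every
$n\leq\infty$.

Sections 5 to 7 contain our main result:
\begin{quote}
\emph{Let $n\geq1$. The corona theorem holds for $H^\infty_n(U)$ on every
bounded plane domain $U$ if and only if $n=1$.}
\end{quote}
In Section 5 we prove the positive half, with bounds which depend on $U$ only
through its area. There, and in Section 3, we combine duality with the weak
type inequality for the Beurling transform. This combination goes back to
Khrushchev's proof \cite{Kh} of Uy's theorem on removable sets. In Section 6 we
show that, once second derivatives are bounded, a thin plane domain can be made
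to behave like a system of rigid bars and hinges. In Section 7 we use such
systems to imitate any relatively compact part of an open Riemann surface, and
so bring Cole's example into the plane.

Some open problems are listed in Section 8.

\section{Definitions and preliminary results}

Throughout, $X$ is a non-empty compact plane set, $Z$ is the coordinate
function, and $R(X)$ is the closure in $C(X)$ of the rational functions with
poles off $X$. Area measure is denoted by $dA$, and integrable functions are
identified with measures. A rectifiable path $\gamma$ runs from $\gamma^-$ to
$\gamma^+$ and has length $|\gamma|$.

The letter $M$ always denotes a \emph{nonanalytic algebra sequence}. This means
that the positive numbers $\omega_k=k!/M_k$ satisfy $\omega_0=1$,
$\omega_{j+k}\leq\omega_j\omega_k$ and $\omega_k^{1/k}\to0$. For perfect $X$,
the algebra $D^n(X)$ consists of the functions with $n$ continuous complex
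derivatives, defined as limits of difference quotients in $X$. The algebra
$D(X,M)$ consists of the infinitely differentiable functions such that
\begin{equation}\label{eq:M}
\sum_{k=0}^\infty\frac{\|f^{(k)}\|_\infty}{M_k}<\infty .
\end{equation}

\begin{definition}
Let $\F$ be a family of rectifiable paths in $X$ which is closed under taking
subpaths. A function $g\in C(X)$ is an \emph{$\F$-derivative} of $f\in C(X)$ if
\[
\int_\gamma g\,dz=f(\gamma^+)-f(\gamma^-)\qquad(\gamma\in\F).
\]
The set of functions which have an $\F$-derivative is $\DF^1(X)$.
\end{definition}

These families include the useful families of \cite{BF} and the effective
families of \cite{DF}. With $\gamma$ parametrised by arc length, the condition
says that $f\circ\gamma$ is Lipschitz with derivative $(g\circ\gamma)\gamma'$
almost everywhere. So the product and quotient rules hold. When the paths in
$\F$ are non-constant and their union is dense in $X$, derivatives are unique.
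In that case, and only in that case, we iterate the definition to obtain
$\DF^n(X)$ and, using \eqref{eq:M}, $\DF(X,M)$.

\begin{definition}
Let $U\subseteq\C$ be open. Then $H^\infty_n(U)$ is the Banach algebra of
analytic functions on $U$ for which
$\|f\|=\sum_{k=0}^n\|f^{(k)}\|_\infty/k!$ is finite.

Let $U$ be bounded, and set $X=\overline U$. Then $A^n(U)$ consists of the
$f\in C(X)$ which are analytic on $U$ and whose first $n$ derivatives extend
continuously to $X$. We set $A^\infty(U)=\bigcap_nA^n(U)$, and we write
$A(U,M)$ for the subalgebra of $A^\infty(U)$ defined by \eqref{eq:M}.
\end{definition}

Characters are not assumed to be continuous. The following lemma lets us pass
to uniform closures; compare \cite{Honary}.

\begin{lemma}\label{inverse}
Let $A$ be any of the above algebras of differentiable functions on $X$. If
$f\in A$ has no zeros, then $1/f\in A$. Consequently every character $\phi$ on
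$A$ satisfies $\phi(Z)\in X$, extends to the uniform closure of $A$, and is
represented by a probability measure on $X$.
\end{lemma}

\begin{proof}
By the quotient rule, for the first statement we need only check that
\eqref{eq:M} passes from $f$ to $1/f$. Consider the commutative Banach algebra
of formal power series $\sum a_kt^k$ with $a_k\in C(X)$ and
$\sum\|a_k\|_\infty\omega_k<\infty$. The element $t$ is quasinilpotent, so every
series with $a_0=0$ is in the radical. Hence $\sum f^{(k)}t^k/k!$ is
invertible. By Leibniz's formula its inverse is $\sum(1/f)^{(k)}t^k/k!$, and so
$1/f$ satisfies \eqref{eq:M}.

It follows that $\phi(f)\in f(X)$ for all $f\in A$, which gives the rest.
\end{proof}

The Cauchy and Beurling transforms of a compactly supported complex measure
$\mu$ are
\[
\Ca\mu(b)=\frac1\pi\int\frac{d\mu(z)}{b-z},\qquad
\Be\mu(b)=-\frac1\pi\,\mathrm{p.v.}\!\int\frac{d\mu(z)}{(b-z)^2}.
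\]
We have $\db\Ca\mu=\mu$ as distributions. For $h\in C_c^\infty(\C)$ we have
$\Ca\db h=h$ and $\partial\Ca h=\Ca\partial h=\Be h$. By the theorem of
Calder\'on and Zygmund \cite{CZ}, $\Be\mu$ exists almost everywhere, and the
set where $|\Be\mu|>t$ has area at most an absolute constant times $\|\mu\|/t$.
Integrating this estimate for $\Be$, and using Fubini's theorem for $\Ca$, we
obtain
\begin{equation}\label{eq:weak}
\int_E|\Ca\mu|\,dA\leq c\|\mu\|,\qquad
\int_E\bigl(|\Ca\mu|^{1/2}+|\Be\mu|^{1/2}\bigr)\,dA\leq c\|\mu\|^{1/2},
\end{equation}
where $c$ depends only on an upper bound for the area of $E$.

\section{Naturality of the $\F$-differentiation algebras}

We identify the dual of $C(X)^2$ with the space of pairs $T=(\mu,\nu)$ of
measures on $X$. For such a pair and for $f,g\in C_c(\C)$, set
\[
K(f,g;T)(b)=\int\frac{f(z)-f(b)}{z-b}\,d\mu(z)
+\mathrm{p.v.}\!\int\left(\frac{g(z)}{z-b}-\frac{f(z)-f(b)}{(z-b)^2}\right)d\nu(z).
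\]
This is defined for almost every $b$, since
\begin{equation}\label{eq:K}
\pi^{-1}K(f,g;T)=f\,\Ca\mu-\Ca(f\mu+g\nu)+\Be(f\nu)-f\,\Be\nu .
\end{equation}
The Beurling transform enters only through a commutator, and this gives the
following continuity property.

\begin{lemma}\label{commutator}
Let $f,g\in C_c(\C)$, let $E$ be a disc, and let $(T_k)$ be a weak-$*$ null
sequence. Then $\int_E|K(f,g;T_k)|^{1/2}\,dA\to0$.
\end{lemma}

\begin{proof}
The sequence $(T_k)$ is bounded. By \eqref{eq:weak} and \eqref{eq:K}, replacing
$f$ by $f_0$ changes the integrals by at most a constant times
$\|f-f_0\|_\infty^{1/2}$. So we may suppose that $f$ is Lipschitz.

The two kernels in the definition of $K$ are then continuous for $z\neq b$ and
are $O(|z-b|^{-1})$ on $X\times E$. Each therefore defines a norm-continuous
map from $X$ to $L^1(E)$. Such a map is a uniform limit of finite sums
$\sum\theta_j(z)h_j$ with $\theta_j\in C(X)$ and $h_j\in L^1(E)$. Hence
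$K(f,g;T_k)\to0$ in $L^1(E)$.
\end{proof}

\begin{lemma}\label{annihilator}
Let $\mu$ be a measure on $X$ which annihilates $\DF^1(X)$, and let
$f\in C_c(\C)$ satisfy $f|_X\in\DF^1(X)$. Then
\[
\int\frac{f(z)-f(b)}{z-b}\,d\mu(z)=0\quad\text{for almost every }b\in\C.
\]
\end{lemma}

\begin{proof}
Let $g\in C_c(\C)$ extend an $\F$-derivative of $f|_X$, and let $N$ be the
linear space of those $T$ for which $K(f,g;T)=0$ almost everywhere. By Lemma
\ref{commutator}, $N$ is weak-$*$ sequentially closed. Since $C(X)^2$ is
separable, the Krein--\v Smulian theorem shows that $N$ is weak-$*$ closed.

For $\gamma\in\F$, set
$T_\gamma=(\delta_{\gamma^+}-\delta_{\gamma^-},\,-dz|_\gamma)$. If $b$ is not
on $\gamma$, then by the quotient rule the second kernel in $K$ is the
derivative along $\gamma$ of the first. Thus $K(f,g;T_\gamma)(b)=0$. The image
of $\gamma$ has area zero, so $T_\gamma\in N$.

The pairs annihilated by all the $T_\gamma$ are exactly those consisting of a
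function in $\DF^1(X)$ and one of its $\F$-derivatives. The functional
$(\mu,0)$ annihilates these pairs, so it lies in the weak-$*$ closed span of
the $T_\gamma$. Hence $(\mu,0)\in N$.
\end{proof}

We can now answer Question 5 of \cite{DF}.

\begin{theorem}\label{Fnatural}
For every compact plane set $X$ and every family $\F$, the algebra $\DF^1(X)$
is natural.
\end{theorem}

\begin{proof}
Let $\phi$ be a character with representing measure $\lambda$, and set
$a=\phi(Z)$. Then $(Z-a)\lambda$ annihilates $\DF^1(X)$. Take $f\in\DF^1(X)$
and extend it to a function in $C_c(\C)$. By Lemma \ref{annihilator},
\[
\int\frac{z-a}{z-b}\,\bigl(f(z)-f(b)\bigr)\,d\lambda(z)=0
\]
for almost every $b$. We average this over the disc $|b-a|<r$. The mean of
\[
\left|\frac{z-a}{z-b}-1\right|=\frac{|b-a|}{|z-b|}
\]
is at most $2$ for every $z$, and it tends to $0$ with $r$ if $z\neq a$. So the
mean of the integrand is uniformly bounded and tends to $f(z)-f(a)$. This is
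also true at $z=a$, where both are zero. By dominated convergence,
$\phi(f)=f(a)$.
\end{proof}

For the largest families we can say more. We use Smirnov's decomposition
theorem \cite{Smirnov}, in the form given in \cite[Section 4]{FLW}. Let $T$ be
an $\mathbb R^2$-valued measure on $X$ whose distributional divergence is a
measure. Then there is a finite positive measure $\tau$ on the set of Lipschitz
paths in $X$ such that, for all continuous vector fields $V$,
\begin{equation}\label{eq:smirnov}
\int V\cdot dT=\int\left(\int_\gamma V_1\,dx+V_2\,dy\right)d\tau(\gamma).
\end{equation}
The next proof adapts the argument used in \cite{FLW} for real $C^1$
functions. The inclusion $D^1(X)\subseteq R(X)$, asked for in
\cite[Question 2]{DF}, could also be deduced from their density theorem.

\begin{proposition}\label{inR}
If $\F$ contains all the rectifiable Jordan arcs in $X$, then
$\DF^1(X)\subseteq R(X)$.
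\end{proposition}

\begin{proof}
Let $f$ have $\F$-derivative $g$, and let $\beta$ be any rectifiable path in
$X$. Its endpoints either coincide or are joined, within its image, by a Jordan
arc of length at most $|\beta|$. Hence
$|f(\beta^+)-f(\beta^-)-\int_\beta g\,dz|$ is at most $2|\beta|$ times the
oscillation of $g$ on $\beta$. Applying this to the pieces of fine partitions,
we see that $\int_\gamma g\,dz=f(\gamma^+)-f(\gamma^-)$ for every rectifiable
path $\gamma$ in $X$.

Let $\mu$ annihilate $R(X)$. Then $h=\Ca\mu$ is integrable and vanishes off
$X$, and the field $T=\frac12(h,ih)$ has divergence $\mu$. Treating real and
imaginary parts separately, we obtain \eqref{eq:smirnov} with a finite complex
measure $\tau$. The choice $V=\nabla\theta$ gives
\[
-\int\theta\,d\mu=\int\bigl(\theta(\gamma^+)-\theta(\gamma^-)\bigr)\,d\tau(\gamma)
\]
for smooth $\theta$, and hence for all $\theta\in C(X)$. For $\theta=f$, the
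right-hand side equals that of \eqref{eq:smirnov} with $V=(g,ig)$. Since then
$V\cdot T=0$, we have $\int f\,d\mu=0$.
\end{proof}

\begin{corollary}
The algebra $D(X,M)$ is natural for every perfect $X$. If $\F$ is the family of
all rectifiable Jordan arcs in $X$ and their union is dense, then the algebras
$\DF^n(X)$ and $\DF(X,M)$ are natural.
\end{corollary}

\begin{proof}
These algebras contain the rational functions with poles off $X$. They are
contained in $R(X)$ by Proposition \ref{inR} and the inclusion
$D^1(X)\subseteq\DF^1(X)$ \cite[Theorem 4.17]{BF}. Since $R(X)$ is natural, the
result follows from Lemma \ref{inverse}.
\end{proof}

\section{Derivatives continuous up to the boundary}

The algebras $A^n(U)$ cannot be treated by comparison with $R(X)$. The
following set is essentially an example of Sauter described in \cite{FLW}. It
gives a negative answer to the first part of \cite[Question 4]{DF}.

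\begin{example}
Let $E$ be the Cantor set and $\kappa$ the Cantor function. Choose open discs
with disjoint closures in $((0,1)\setminus E)\times(0,1)$, accumulating exactly
on $E\times[0,1]$, and with total circumference less than $1$. Delete them from
$[0,1]^2$ to obtain $X$. The interior $U$ of $X$ is dense, and
$f(x+iy)=\kappa(x)$ is locally constant on $U$, so $f\in A^\infty(U)$. The
integral of $f\,dz$ round the square is $i$, while the sum of its integrals
round the circles has modulus less than $1$. Thus $f\notin R(X)$.
\end{example}

Functions of this kind can be turned to our advantage. We need the following
form of a classical fact about thin sets.

\begin{lemma}\label{circles}
Let $E\subseteq\C$ be compact, let $a\in E$, and let $\sigma\neq\delta_a$ be a
probability measure on $E$. Suppose that
\[
v(w)=\int\log|z-w|\,d\sigma(z)-\log|a-w|\qquad(w\neq a)
\]
is non-negative and vanishes off $E$. Then there is $b\in E$ such that, for
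every $\eps>0$, the circle $|w-b|=r$ lies in $E$ for a set of $r\in(0,\eps)$ of
positive measure.
\end{lemma}

\begin{proof}
Since $\sigma\neq\delta_a$, there is $b\neq a$ with $v(b)>0$, and then
$b\in E$. For $|w-b|=r$ we have
\[
v(w)\geq v(b)-\int\left|\log\Bigl|1-\frac r{|z-b|}\Bigr|\right|d\sigma(z)
-\log\Bigl(1+\frac r{|a-b|}\Bigr).
\]
Take the mean of the integrand over $r\in(0,\eps)$, where $\eps\leq1$. It tends
to $0$ with $\eps$ if $z\neq b$. It is at most a constant plus
$\log^+(1/|z-b|)$, which is $\sigma$-integrable because $v(b)$ is finite. So,
for all small $\eps$, the right-hand side is positive on a set of
$r\in(0,\eps)$ of positive measure. The corresponding circles lie in $E$.
\end{proof}

The case $n=1$ of the next theorem answers the second part of
\cite[Question 4]{DF}. The facts about uniform algebras used in the proof may
be found in \cite[Chapters II and III]{Gam}.

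\begin{theorem}\label{Anatural}
Let $U$ be a non-empty, bounded, open plane set. Then $A^n(U)$, for
$1\leq n\leq\infty$, and $A(U,M)$ are natural on $X=\overline U$.
\end{theorem}

\begin{proof}
Let $A$ be one of these algebras, $B$ its uniform closure, and $\Phi\supseteq X$
the character space of $B$. We regard the elements of $B$ as functions on
$\Phi$. For $a\in X$, set $\Phi_a=\{\phi\in\Phi:\phi(Z)=a\}$, and call $a$
\emph{good} if $\Phi_a=\{a\}$. By Lemma \ref{inverse} it suffices to show that
all points are good. Each $a\in U$ is good, because $(f-f(a))/(Z-a)\in A$ for
all $f\in A$. For $A(U,M)$, this follows from Cauchy's estimates near $a$ and
Leibniz's formula elsewhere.

Suppose that $a$ is not good. The Choquet boundary of the uniform closure of
$B|_{\Phi_a}$ then contains a point $\phi\neq a$. Choose $f\in B$ with
$\phi(f)\neq f(a)$. For small $r>0$, the neighbourhood
\[
K=\{\psi\in\Phi:|\psi(f)-\phi(f)|\leq r,\ |\psi(Z)-a|\leq r\}
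\]
of $\phi$ is disjoint from $X$. So the compact set $E=Z(K)$ contains no good
points. In particular $E\cap U=\emptyset$.

The set $K$ is $B$-convex, and so it is the character space of the uniform
closure $B_K$ of $B|_K$. By Rossi's local maximum modulus principle, the Shilov
boundary of $B_K$ lies in the topological boundary $\partial K$. Hence $\phi$
has a Jensen measure $\lambda$ for $B_K$ on $\partial K$. Let $\sigma$ be the
image of $\lambda$ under $Z$. If $\sigma=\delta_a$, then $\lambda$ represents
$\phi$ on $\Phi_a\setminus\{\phi\}$, contrary to the choice of $\phi$. Thus
$\sigma\neq\delta_a$. Now apply Jensen's inequality to $Z-w$, and also to
$(Z-w)^{-1}\in B_K$ when $w\notin E$. This shows that Lemma \ref{circles}
applies. Let $b\in E$ be the point which it provides.

Given $\eps>0$, choose a compact set $S\subseteq(0,\eps)$ of positive measure
such that the circles about $b$ with radii in $S$ lie in $E$. Let $k(z)$ be the
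proportion of $S$ which lies in $[0,|z-b|]$. Then $k$ is continuous and
non-negative, vanishes near $b$, and equals $1$ for $|z-b|\geq\eps$. It is
locally constant on $U$, because the circles miss $U$. Hence $k/(Z-b)\in A$,
and so $\psi(k)=0$ for all $\psi\in\Phi_b$. A representing measure on $X$ for
such a $\psi$ is therefore carried by the disc $|z-b|\leq\eps$. Since $\eps$
was arbitrary, $b$ is good. This contradicts $b\in E$.
\end{proof}

\section{The corona theorem for one bounded derivative}

We shall need to solve $\db u=\psi$ on $U$ with both $u$ and $\partial u$
bounded. The Cauchy transform of $\psi$ will not do, since $\Be$ is unbounded
on $L^\infty$. Instead we argue by duality and push the dual problem forward to
a disc, using one of the corona data. There it is under control up to an
analytic term, and for an analytic term the estimate in $L^{1/2}$ given by
\eqref{eq:weak} is enough.

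\begin{lemma}\label{dbar}
Let $\Delta$ be an open disc, let $\varphi\in C_c^\infty(\Delta)$, and let $U$
be an open set of area at most $S$. Let $f\in H^\infty_1(U)$, set
$V=f^{-1}(\Delta)$, and let $G\in H^\infty_1(V)$, where $\|f\|\leq1$ and
$\|G\|\leq1$. Define $\psi\in C^\infty(U)$ by
\[
\psi=G\,\overline{f'}\,(\varphi\circ f)\ \text{ on }V,\qquad
\psi=0\ \text{ on }U\setminus V.
\]
Then there is $u\in C^\infty(U)$ with $\db u=\psi$, $|u|\leq c$ and
$|\partial u|\leq c$, where $c$ depends only on $\Delta$, $\varphi$ and $S$.
\end{lemma}

\begin{proof}
All constants $c$ in this proof depend only on $\Delta$, $\varphi$ and $S$. For
$h,\nu\in C_c^\infty(U)$, set $\mu=\db h+\partial\nu$. We claim that
\begin{equation}\label{eq:dual}
\left|\int_U\psi h\,dA\right|\leq c\,\bigl(\|\mu\|_1+\|\nu\|_1\bigr).
\end{equation}
Granted this, the Hahn--Banach theorem gives $u,v\in L^\infty(U)$, bounded by
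$c$, such that
\[
\int_U\bigl(u\,(\db h+\partial\nu)+v\nu\bigr)\,dA=-\int_U\psi h\,dA
\]
for all $h$ and $\nu$. This says that $\db u=\psi$ and $\partial u=v$ as
distributions. By Weyl's lemma $u$ is smooth, and the result follows.

To prove \eqref{eq:dual}, suppose that $\|\mu\|_1+\|\nu\|_1\leq1$. We have
$h=\Ca\mu-\Be\nu$, and so $\int_U|h|^{1/2}\,dA\leq c$ by \eqref{eq:weak}. For
almost every $w\in\Delta$, set
\[
H(w)=\sum_{f(z)=w,\ f'(z)\neq0}\frac{G(z)h(z)}{f'(z)}.
\]
The Jacobian of $f$ is $|f'|^2$. By the area formula, $H\in L^1(\Delta)$ and
\begin{equation}\label{eq:push}
\int_\Delta\theta H\,dA=\int_V(\theta\circ f)\,G\,\overline{f'}\,h\,dA
\qquad(\theta\in C_c^\infty(\Delta)).
\end{equation}
The square root is subadditive, so the area formula also gives
\begin{equation}\label{eq:half}
\int_\Delta|H|^{1/2}\,dA\leq\int_V|Gh|^{1/2}|f'|^{3/2}\,dA\leq c.
\end{equation}

Let $\theta\in C_c^\infty(\Delta)$. The function $k=G\,(\theta\circ f)$,
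extended by zero, is smooth on $U$. By \eqref{eq:push} and integration by
parts,
\[
-\int_\Delta H\,\db\theta\,dA=-\int_Uh\,\db k\,dA
=\int_U(k\mu+\nu\,\partial k)\,dA
=\int\theta\,d\alpha+\int\partial\theta\,d\beta .
\]
Here $\alpha$ and $\beta$ are the images under $f|_V$ of the measures
$(G\mu+G'\nu)\,dA$ and $Gf'\nu\,dA$, and both have norm at most $1$. Thus
$\db H=\alpha-\partial\beta$ on $\Delta$. By Weyl's lemma,
\begin{equation}\label{eq:Q}
H=\Ca\alpha-\partial\Ca\beta+Q
\end{equation}
as distributions on $\Delta$, where $Q$ is analytic.

Fix an open disc $\Delta'$ which contains the support of $\varphi$ and has
closure in $\Delta$. Convolve \eqref{eq:Q} with a radial mollifier $\rho$ of
small support. By the mean value property,
\[
Q=H*\rho-\Ca(\alpha*\rho)+\Be(\beta*\rho)\quad\text{on }\Delta'.
\]
As the support of $\rho$ shrinks, $H*\rho\to H$ in $L^1(\Delta')$. So
\eqref{eq:weak} and \eqref{eq:half} give $\int_{\Delta'}|Q|^{1/2}\,dA\leq c$.
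Since $|Q|^{1/2}$ is subharmonic, $|Q|\leq c$ on the support of $\varphi$.
Finally, by \eqref{eq:push} and \eqref{eq:Q},
\[
\int_U\psi h\,dA=\int_\Delta
\bigl(\varphi\,\Ca\alpha+\partial\varphi\,\Ca\beta+\varphi Q\bigr)\,dA,
\]
and \eqref{eq:dual} follows from the first inequality in \eqref{eq:weak}.
\end{proof}

\begin{theorem}\label{corona}
Let $U\subseteq\C$ be an open set of area at most $S<\infty$, and let
$\delta>0$. Let $f_1,\dots,f_m\in H^\infty_1(U)$ satisfy $\|f_j\|\leq1$ and
$\max_j|f_j|\geq\delta$ on $U$. Then there are
$g_1,\dots,g_m\in H^\infty_1(U)$ with
\[
f_1g_1+\dots+f_mg_m=1,\qquad\|g_j\|\leq c(m,\delta,S).
\]
In particular, $U$ is dense in the character space of $H^\infty_1(U)$.
\end{theorem}

\begin{proof}
We use induction on $m$. For $m=1$, take $g_1=1/f_1$.

Let $m>1$, and set $f=f_m$, $\Delta=\{|w|<\delta\}$ and $V=f^{-1}(\Delta)$. On
$V$ we have $\max_{j<m}|f_j|\geq\delta$. So there are $G_j\in H^\infty_1(V)$,
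of norm at most $c(m-1,\delta,S)$, with $\sum_{j<m}f_jG_j=1$ on $V$. Extend
them by zero to $U$. Fix $\chi\in C_c^\infty(\Delta)$ equal to $1$ near $0$,
and set $\varphi(w)=\db\chi(w)/w$ and $\xi(w)=(1-\chi(w))/w$, both taken to be
$0$ at $0$. Lemma \ref{dbar} gives functions $u_j$ with
$\db u_j=G_j\overline{f'}\,(\varphi\circ f)$, where $u_j$ and $\partial u_j$
are bounded in terms of $m$, $\delta$ and $S$. Define
\[
g_j=G_j\,(\chi\circ f)-fu_j\quad(j<m),\qquad
g_m=\xi\circ f+\sum_{j<m}f_ju_j .
\]
Since $\db\chi=w\varphi$ and $\db\xi=-\varphi$, all of these smooth functions
are analytic. The required bounds on $g_j$ and on $g_j'=\partial g_j$ are clear
from the formulae, and $\sum_jf_jg_j=\chi\circ f+f\,(\xi\circ f)=1$.
\end{proof}

\section{Linkages}

In this section and the next, $n\geq2$ is fixed. The functions denoted by $e$,
$f$, $g$, $F$ and $G$ take values in $\C^2$, which has the Euclidean norm, and
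we write $f\cdot g=f_1g_1+f_2g_2$.

Our domain will be a thin neighbourhood of an infinite graph. We first show
that it is enough to define the corona data on the graph.

\begin{definition}
Let $\Gamma$ be a plane set without isolated points. A function $f$ on $\Gamma$
is \emph{smooth} if each point of $\Gamma$ has a neighbourhood in which either
$f$ is the restriction of an analytic function, or $\Gamma$ is a regular
$C^\infty$ arc along which $f$ is $C^\infty$. We write $f^{(j)}$ for the
complex derivatives of $f$ along $\Gamma$.
\end{definition}

\begin{lemma}\label{thicken}
Let $\Gamma$ be a bounded, locally closed plane set without isolated points,
let $f$ be smooth on $\Gamma$, and let $\eps>0$. Then there are a $C^n$
function $e$ on $\C$, with $|\partial^je|<\eps$ for $0\leq j\leq n$, and an
analytic function $f_*$ on a neighbourhood of $\Gamma$, such that
\[
f_*^{(j)}=f^{(j)}-\partial^je\quad\text{on }\Gamma\qquad(0\leq j\leq n).
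\]
\end{lemma}

\begin{proof}
Near each point of $\Gamma$, the function $f$ has a $C^\infty$ extension whose
$\db$-derivative vanishes to infinite order on $\Gamma$. On an arc this is the
usual almost analytic extension. The Taylor series of any such extension at
$a\in\Gamma$ is $\sum f^{(j)}(a)(z-a)^j/j!$, so any two agree to infinite order
along $\Gamma$. A partition of unity therefore gives an extension $\tilde f$ of
the same kind on a bounded open set $O$ in which $\Gamma$ is closed.

Write $\db\tilde f=\sum\psi_k$, a locally finite sum of functions in
$C_c^\infty(O)$ which vanish to infinite order on $\Gamma$. For $t>0$, let
$\chi_t$ be a $C^\infty$ function which is $1$ within distance $t$ of $\Gamma$,
is $0$ beyond distance $3t$, and has derivatives of order $j$ which are
$O(t^{-j})$. For each $k$ we have $\chi_t\psi_k\to0$ in $C^n$ as $t\to0$. So we
may choose $t_k$ such that $\psi=\sum\chi_{t_k}\psi_k$ converges in $C^n(\C)$
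and has arbitrarily small norm. Since $\psi=\db\tilde f$ near $\Gamma$, we may
take $e=\Ca\psi$ and $f_*=\tilde f-e$.
\end{proof}

\begin{definition}
A \emph{linkage} is a finite, connected graph $\Lambda$ embedded in $\C$, with
vertices of two kinds, called \emph{centres} and \emph{joints}. Each edge is a
$C^\infty$ arc from a centre to a joint, and is straight near the joint. A
\emph{bar} is the union of the edges at one centre. We denote the set of joints
by $P$.

For $\sigma>0$ and $G:P\to\C^2$, let $\|G\|_\sigma$ be the least number $K$
such that $|G|\leq K$ and, for each bar $L$, there is a complex affine function
$\ell_L:\C\to\C^2$ with
\[
|\ell_L'|\leq K,\qquad|G-\ell_L|\leq K\sigma\ \text{ at the joints of }L.
\]
\end{definition}

A function with bounded second derivative is nearly affine on a short bar. We
now replace each joint by a tight spiral, of just the length which allows the
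derivative of a function to change while its value cannot.

\begin{lemma}\label{hinge}
Let $0<\sigma\leq1$, and let $\Lambda$ be a linkage in which each bar has total
length at most $\sqrt\sigma$. Then there is a compact, connected set
$\Gamma\supseteq P$ with $\diam\Gamma\leq\diam\Lambda+2\sigma$ which has the
following properties. Here $c$ depends only on $n$.
\begin{enumerate}
\item[(a)] If $g$ is analytic near $\Gamma$ and $|g^{(j)}|\leq1$ on $\Gamma$
for $0\leq j\leq n$, then $\|g|_P\|_\sigma\leq c$.
\item[(b)] If $\|G\|_\sigma\leq1$, then $G$ extends to a smooth function $f$ on
$\Gamma$ with $|f^{(j)}|\leq c$ for $0\leq j\leq n$. Every value of $f$ is
within $c\sqrt\sigma$ of a value of $G$, and $f$ is affine near each point of
$\Gamma$ with least imaginary part.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho\leq\sigma/3$ so small that the discs $|z-p|\leq3\rho$, for
$p\in P$, are disjoint, contain no centres, and meet $\Lambda$ only in radii.
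Set $N=\sigma\rho^{-n}$, so that $N>2\pi$. Replace each of these radii
$p+\rho te^{i\theta}$, where $0\leq t\leq3$, by the spiral
\[
z(t)=p+\rho t\,e^{i(\theta+N(3-t))}\qquad(0\leq t\leq3).
\]
The resulting set $\Gamma$ is the image of $\Lambda$ under a homeomorphism of
the plane which fixes $P$. Each spiral has length at most $c\rho N$.

(a) Consider a spiral belonging to a bar $L$, with inner end $p$ and outer end
$b$. Taylor's formula along the spiral reads
\[
g(p)-g(b)=\sum_{j=1}^{n-1}\frac{g^{(j)}(b)}{j!}(p-b)^j
+\int_b^p\frac{(p-z)^{n-1}}{(n-1)!}\,g^{(n)}(z)\,dz .
\]
So $|g(p)-g(b)|\leq c(\rho+\rho^nN)\leq c\sigma$. Let $\ell_L$ be the
first-order Taylor polynomial of $g$ at the centre of $L$. Since $|g''|\leq1$,
and $b$ is joined to the centre by an arc in $\Gamma$ of length at most
$\sqrt\sigma$, we have $|g(b)-\ell_L(b)|\leq\sigma$. Also
$|\ell_L(b)-\ell_L(p)|\leq3\rho\leq\sigma$. This proves (a).

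(b) Take functions $\ell_L$ as in the definition of $\|G\|_\sigma$. Fix a
$C^\infty$ function $s:\mathbb R\to[0,1]$ which is $0$ for $t\leq1$ and $1$ for
$t\geq2$. On the unaltered part of $L$, set $f=\ell_L$. On the spiral from $L$
to $p$, set
\[
f(z(t))=G(p)+s(t)\bigl(\ell_L(z(t))-G(p)\bigr).
\]
Then $f$ is smooth on $\Gamma$. On the spiral, $|\ell_L-G(p)|\leq2\sigma$, and
the assertion about the values of $f$ follows.

In terms of $\tau=Nt$, differentiation along the spiral is given by
\[
\frac d{dz}=\frac{q(\tau)}\rho\,\frac d{d\tau},\qquad
q(\tau)=\frac{N}{1-i\tau}\,e^{i(\tau-\theta-3N)}.
\]
On $[N,2N]$, the function $q$ and its first $n$ derivatives are bounded by $c$,
and the derivatives of $s(\tau/N)$ of orders $1$ to $n$ are bounded by $c/N$.
Hence
\[
\left|\frac{d^js}{dz^j}\right|\leq\frac c{N\rho^j}=\frac{c\rho^{n-j}}\sigma
\qquad(1\leq j\leq n).
\]
For $1\leq j\leq n$ we have
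\[
f^{(j)}=\bigl(\ell_L-G(p)\bigr)\frac{d^js}{dz^j}
+j\,\ell_L'\,\frac{d^{j-1}s}{dz^{j-1}},
\]
and both terms are bounded by $c$, because $\rho\leq\sigma\leq1$.

Finally, each spiral makes a full turn while $2<t\leq3$. So the lowest points
of $\Gamma$ lie outside the discs $|z-p|\leq2\rho$, and $f$ is affine near
them.
\end{proof}

\section{Failure of the corona theorem for higher derivatives}

We use two published results. The theorem of Gunning and Narasimhan \cite{GN}
says that every open Riemann surface carries an analytic function without
critical points. Cole's example \cite[Chapter 4]{GamJ} gives a connected, open
Riemann surface $R$, a number $\delta>0$ and an analytic map $F:R\to\C^2$ with
$\delta\leq|F|\leq1$, such that no bounded analytic $G:R\to\C^2$ satisfies
$F\cdot G=1$. We fix $R$, $\delta$ and $F$.

The first step is to fold a plane set onto a large part of $R$. The folds force
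identifications, by analytic continuation, which could not be made in the plane
by gluing.

A \emph{tile} is a square $[j,j+1]\times[k,k+1]$ with $j,k\in\Z$. We shall give
each tile a sign. A function on a tile \emph{has the right type} if it is
continuous, and is analytic inside when the sign is $+$ and anti-analytic
inside when the sign is $-$.

\begin{lemma}\label{fold}
Let $W$ be a non-empty, connected, relatively compact, open subset of $R$. Then
there are a finite union $\Omega$ of signed tiles, connected through their
sides, and a continuous map $\Pi:\Omega\to R$ with the following properties.
\begin{enumerate}
\item[(a)] On each tile, $\Pi$ extends to a map of the concentric disc of
radius $2$ into $R$ which is analytic or anti-analytic according to the sign.
\item[(b)] Let functions $g_T$ of the right type be given on the tiles $T$,
agreeing along common sides. Then there is an analytic function $G$ on $W$ such
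that, for each $p\in W$, we have $G(p)=g_T(x)$ for some tile $T$ and some
$x\in T$ with $\Pi(x)=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be an analytic function on $R$ without critical points. After
multiplying $\zeta$ by a large constant, each $p\in\overline W$ has a
neighbourhood which $\zeta$ maps conformally onto the disc of radius $4$ about
$\zeta(p)$. Call a subset of $R$ a \emph{patch} if it meets $W$ and $\zeta$
maps it homeomorphically onto a tile. By uniqueness of lifts, the patches
containing $p\in W$ are the lifts, in the chart at $p$, of the tiles containing
$\zeta(p)$. So there are finitely many patches, and they cover $W$. Call two
distinct patches \emph{neighbours} if they share a side. The graph of
neighbours is connected, because $W$ remains connected when the corners of the
patches are removed.

The group generated by the reflections in the lines $x\in\Z$ and $y\in\Z$ acts
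simply transitively on tiles. For a tile $T$ and a patch $s$, define
$\Pi_{T,s}:T\to s$ to be the group element taking $T$ to $\zeta(s)$, followed
by $(\zeta|_s)^{-1}$. We note two facts.
\begin{enumerate}
\item[(i)] The maps $\Pi_{T,s}$ and $\Pi_{T',s}$ agree on $T\cap T'$.
\item[(ii)] If $T$ and $T'$ share a side $I$, and $s$ and $s'$ are neighbours
along $\Pi_{T,s}(I)$, then $\Pi_{T,s}$ and $\Pi_{T',s'}$ agree on $I$.
\end{enumerate}
Each tile has one side of each of four kinds: $x$ odd, $y$ odd, $x$ even and
$y$ even. The group preserves these kinds.

Consider the staircase of tiles
\[
T_{2j}=[j,j+1]^2,\qquad T_{2j+1}=T_{2j}+1\qquad(j\geq0).
\]
The sides $T_m\cap T_{m+1}$ run cyclically through the four kinds. So we can
follow any walk in the graph of neighbours by labelling successive tiles with
patches. We keep the current label until a side of the required kind comes up,
and then change it as in (ii).

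Fix a patch $s_0$, and for each patch $s$ a walk $\alpha_s$ from $s_0$ to $s$.
For each pair of neighbours $s,s'$, form the loop which follows $\alpha_s$,
steps to $s'$, and returns along $\alpha_{s'}$. Label an initial part of the
staircase so as to follow all of these loops in turn. Before and after each
loop, keep the label $s_0$ on three consecutive tiles of the form
$T_{2j},T_{2j+1},T_{2j+2}$, and erect a column of tiles on top of this
$T_{2j}$. The column touches no tile of the staircase other than these three.
Join the tops of the columns by a row of tiles lying well above the staircase,
and give all the new tiles the label $s_0$.

Let $\Omega$ be the union of the labelled tiles, and let $\Pi=\Pi_{T,s}$ on a
tile $T$ with label $s$. By (i) and (ii), $\Pi$ is well defined and continuous.
(The common corner of $T_m$ and $T_{m+2}$ lies in $T_{m+1}$.) Give a tile the
sign $+$ if $\Pi$ preserves orientation there, and the sign $-$ otherwise. Then
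(a) holds.

For (b), write $g_T=G_T\circ\Pi_{T,s}$, where $s$ is the label of $T$. Then
$G_T$ is continuous on $s$ and analytic inside, and so it is determined by its
values on any one side. Thus tiles with a common side and the same label carry
the same function. Because of the columns and the row, every loop starts and
ends with the same function $G_0$ on $s_0$. Where the label changes, the
function is continued analytically across a side. Hence $G_0$ continues along
$\alpha_s$ to a function $G_s$ on $s$. Reading the loop for $s,s'$ from both
ends, we see that $G_s$ and $G_{s'}$ agree on the common side. By Morera's
theorem the functions $G_s$ define a bounded analytic function on $W$ with the
corners removed, and the singularities at the corners are removable.
\end{proof}

The second step is to impose the two Cauchy--Riemann equations by means of a
very small linkage. Each bar will give a three-point difference equation, of
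the kind studied by Dynnikov and Novikov \cite{DN}.

\begin{proposition}\label{gadget}
There is an absolute constant $c_0$ with the following property. For every
$K>0$ there are a linkage $\Lambda$, a number $\sigma>0$ and a map
$\Theta:P\to F(R)$ such that:
\begin{enumerate}
\item[(a)] each bar has length at most $\sqrt\sigma$, and
$\|\Theta\|_\sigma\leq c_0$;
\item[(b)] no $G:P\to\C^2$ satisfies both $\|G\|_\sigma\leq K$ and
$|\Theta\cdot G-1|\leq1/2$ on $P$.
\end{enumerate}
Moreover, $\sigma$ and $\diam\Lambda$ may be taken arbitrarily small.
\end{proposition}

\begin{proof}
By Montel's theorem and the choice of $F$, there is a set $W$ as in Lemma
\ref{fold} on which $F\cdot G=1$ has no analytic solution with $|G|\leq2K$. Let
$\Omega$ and $\Pi$ be given by that lemma.

\medskip\noindent\emph{The linkage.}
Let $\eta$ be a positive multiple of $1+i\sqrt2$ with $|\eta|\leq1$. For
$k=k_1+ik_2\in\Z[i]$, set $\omega(k)=i^{k_1-k_2}$, and consider the moving
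points
\[
\eta k+t\,\omega(k)\qquad(0\leq t\leq1).
\]
No two of them collide, since $\eta$ is not a real multiple of an element of
$\mathbb Q(i)$. The configuration has periods $4\eta$ and $4i\eta$, so the
distances between the points are bounded below. Choose a $C^\infty$ function
$\chi:\C\to[0,1]$, equal to $1$ near $0$, with support so small that the terms
of the vector field
\[
\sum_k\chi\bigl(x-\eta k-t\,\omega(k)\bigr)\,\omega(k)
\]
have disjoint supports at each time $t$. Its flow from time $0$ to time $1$ is
a diffeomorphism $\psi$ of $\C$ with bounded derivative and $|\psi(x)-x|\leq1$.
Near $\eta k$, it is the translation by $\omega(k)$.

Let $\eps$ be the reciprocal of a large integer, and set
$\Psi(x)=\eps\,\psi(\eta x/\eps)$ and $\sigma=|\eta|\eps$. The map $\Psi$ has a
Lipschitz constant $c_\eta$ which is independent of $\eps$, and
\[
\Psi(v)=\eta v+\eps\,\omega(v/\eps)\qquad(v\in\eps\Z[i]).
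\]
Divide $\Omega$ into square cells of side $\eps$. In a tile of sign $+$, let
$v$ be the lower left corner of a cell; in a tile of sign $-$, let $v$ be the
upper right corner. From now on $\pm$ denotes the sign of the tile. Join the
centre of each cell by segments to its three corners
\[
v,\qquad v_1=v\pm\eps,\qquad v_2=v\pm i\eps .
\]
The image of the resulting graph under $\Psi$ is a linkage $\Lambda$, whose
joints are the images of the corners used. We have
$\diam\Lambda\leq|\eta|\diam\Omega+2\eps$. Each bar has length at most
$3c_\eta\eps$. Given $\eta$, we choose $\eps\leq|\eta|$ so small that this is
at most $\sqrt\sigma$.

For a given cell, set $d=(\pm i-1)\,\omega(v/\eps)$, so that $|d|=\sqrt2$.
Since $\mp i-1=\pm i(\pm i-1)$, we have
\begin{equation}\label{eq:shape}
|\Psi(v_1)-\Psi(v)-\eps d|=\sigma,\qquad
|\Psi(v_2)-\Psi(v)\mp i\eps d|=\sigma .
\end{equation}

\medskip\noindent\emph{The data.}
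Set $u=F\circ\Pi$, and define $\Theta=u\circ\Psi^{-1}$ on $P$. By Lemma
\ref{fold}(a) and Cauchy's estimates, the derivatives of $u$ of order at most
$2$ are bounded on each tile by an absolute constant. Also $u_y=\pm iu_x$.
Thus, with $\lambda=\pm u_x(v)/d$,
\[
u(v_1)-u(v)=\lambda\eps d+O(\eps^2),\qquad
u(v_2)-u(v)=\pm i\lambda\eps d+O(\eps^2).
\]
Since $\eps^2\leq\sigma$, it follows from \eqref{eq:shape} that the affine
function $u(v)+\lambda(z-\Psi(v))$ is within $O(\sigma)$ of $\Theta$ at the
three joints. This proves (a).

\medskip\noindent\emph{Passing to the limit.}
We show that (b) holds for all sufficiently small $\eta$, with $\eps$ chosen as
above. Suppose instead that a map $G$ as in (b) exists for each term of a
sequence $\eta\to0$. Write $\widetilde G=G\circ\Psi$. By \eqref{eq:shape}, in
each cell we have
\begin{gather}
|\widetilde G(v_j)-\widetilde G(v)|\leq5K\eps\qquad(j=1,2),\label{eq:lip}\\
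\bigl|\widetilde G(v_2)-\widetilde G(v)
\mp i\bigl(\widetilde G(v_1)-\widetilde G(v)\bigr)\bigr|\leq6K|\eta|\eps .
\label{eq:CR}
\end{gather}
Fix a tile $T$. Its cells use all the points of $T\cap\eps\Z[i]$ except one
corner of $T$. Any two of the points used are joined by a chain of steps $vv_1$
and $vv_2$ whose length is at most an absolute constant times their distance.
By \eqref{eq:lip}, the restriction of $\widetilde G$ to these points extends to
a function on $T$ with Lipschitz constant $O(K)$.

Along a subsequence these extensions converge uniformly, on every tile $T$, to
a function $g_T$. The limits agree along common sides, and they satisfy
$|g_T|\leq K$ and $|u\cdot g_T-1|\leq1/2$. Let $\theta$ be a test function
supported inside $T$. Multiply the expression inside the modulus in
\eqref{eq:CR} by $\eps\theta(v)$, and sum over the cells of $T$. The total is
$O(|\eta|)$. Summing by parts and passing to the limit, we obtain
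\[
\int_Tg_T\,(\theta_y\mp i\theta_x)\,dA=0 .
\]
By Weyl's lemma, $g_T$ has the right type.

Lemma \ref{fold}(b) now gives an analytic function $G_W$ on $W$ with
$|G_W|\leq K$ and $|F\cdot G_W-1|\leq1/2$. The function $G_W/(F\cdot G_W)$
contradicts the choice of $W$.
\end{proof}

It remains to attach a sequence of these linkages to a comb.

\begin{theorem}\label{failure}
For every $n\geq2$ there are a bounded, connected, open set $U\subseteq\C$ and
functions $f_1,f_2\in H^\infty_n(U)$ with $\inf_U(|f_1|+|f_2|)>0$, such that
$f_1g_1+f_2g_2=1$ has no solution with $g_1,g_2\in H^\infty_n(U)$. Thus $U$ is
not dense in the character space of $H^\infty_n(U)$.
\end{theorem}

\begin{proof}
In this proof, constants $c$ depend only on $n$ and $\delta$. For $k\geq1$, let
$\Lambda_k$, $\sigma_k$ and $\Theta_k$ be given by Proposition \ref{gadget}
with $K=k$, and let $P_k$ be the set of joints. Lemma \ref{hinge} gives a set
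$\Gamma_k$ and a smooth extension $f$ of $\Theta_k$ to $\Gamma_k$ with
$|f^{(j)}|\leq c$ for $0\leq j\leq n$. By taking $\sigma_k$ and
$\diam\Lambda_k$ small, we may arrange that $|f|\geq\delta/2$ and
$\diam\Gamma_k<2^{-k-3}$. Translate the $k$th configuration so that
$a_k=2^{-k}+i$ is a lowest point of $\Gamma_k$, and set
\[
\Gamma=(0,1]\cup\bigcup_{k\geq1}\bigl([2^{-k},a_k]\cup\Gamma_k\bigr).
\]
The sets $\Gamma_k$ are disjoint and tend to the point $i$. The set $\Gamma$ is
bounded and connected, and it is closed in the open right half-plane.

Set $f=(1,0)$ on $(0,1]$. Near $a_k$, the function $f$ has the form
$w_k+\lambda_k(z-a_k)$ on $\Gamma_k$, where $\delta/2\leq|w_k|\leq c$ and
$|\lambda_k|\leq c$. Continue it down the vertical segment as follows. First
cut off the linear term within a small distance independent of $k$. Then follow
a path from $w_k$ to $(1,0)$ in $\{|w|\geq\delta/2\}$, arriving before the foot
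of the segment. This can be done with bounds independent of $k$. We obtain a
smooth function $f$ on $\Gamma$ with $|f|\geq\delta/4$ and $|f^{(j)}|\leq c$
for $0\leq j\leq n$.

Apply Lemma \ref{thicken} with $\eps=\delta/16$, and set $(f_1,f_2)=f_*+e(i)$.
This map is analytic near $\Gamma$. On $\Gamma$ it equals $f-(e-e(i))$, its
norm exceeds $\delta/8$, and its derivatives of orders $0$ to $n$ have norm
less than $c$. These strict inequalities persist on a bounded, open
neighbourhood of $\Gamma$. Let $U$ be the component of that neighbourhood which
contains $\Gamma$.

Suppose that $g=(g_1,g_2)$ is a solution in $H^\infty_n(U)$. By Lemma
\ref{hinge}(a), the numbers $\|g|_{P_k}\|_{\sigma_k}$ are bounded. On $P_k$ we
have
\[
\Theta_k\cdot g-1=(e-e(i))\cdot g,
\]
and this tends to $0$ uniformly as $k\to\infty$, because $e$ is continuous at
$i$. For large $k$ this contradicts Proposition \ref{gadget}(b).
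\end{proof}

By Theorem \ref{corona}, the equation in Theorem \ref{failure} does have a
bounded solution with bounded first derivative. The obstruction lies entirely
in the higher derivatives.

\section{Open problems}

We end with three questions which our methods do not settle.

\medskip
1. Is $\DF^n(X)$ natural when $n\geq2$ and $\F$ is arbitrary?

The answer is yes when $\F$ consists of all the rectifiable Jordan arcs in $X$
(Section 3), and when it consists of all the segments in an open plane set with
closure $X$ (Theorem \ref{Anatural}).

\medskip
2. Let $n\geq2$. Does the corona theorem hold for $H^\infty_n(U)$ whenever $U$
is bounded and simply connected?

The construction in Section 7 makes essential use of the many cycles in the
linkages.

\medskip
3. Is there a version of Theorem \ref{corona} for $\ell^2$-valued data, with a
bound independent of the number of functions?

For the disc this is proved in \cite{ST}.

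\end{document}
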